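# A short proof of consistency for banded Cholesky estimates of inverse autocovariance matrices under long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ing, Chiou and Guo showed that the inverse autocovariance matrix of a long memory linear process can be estimated consistently in spectral norm from one realization. This note gives a short, self-contained proof of their theorem. The error in the Cholesky factor is split into a Toeplitz part and a part with small Frobenius norm. After this splitting, the only probabilistic input is a variance bound for sample autocovariances. The argument needs just four moments and gives a faster rate. We then extend it to regression residuals, and show that the two conditions on finite predictor coefficients in the original theorem can be dropped.

## 1. Introduction

Generalized least squares and finite-past prediction both call for the inverse of the autocovariance matrix $\Omega_n=(\gamma_{i-j})_{1\le i,j\le n}$ of a stationary series $u_1,\dots,u_n$. Under short memory, Wu and Pourahmadi [15] estimated it by inverting a banded sample autocovariance matrix, and Cheng, Ing and Yu [4] by banding its Cholesky factor. Bickel and Levina [3] analyzed the latter device when independent replicates are available. It rests on autoregressions of increasing order, which were studied by Berk [2] and, under long memory, by Poskitt [14] and Godet [6].

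Ing, Chiou and Guo [9] proved that the banded Cholesky estimate remains consistent for a single realization of a long memory process, although $\Omega_n$ may then be unbounded in norm. More recently, Inoue and Yang [13] obtained sharp approximations of $\Omega_n^{-1}$ for FARIMA processes in terms of the true autoregressive coefficients. Their results are deterministic, and we know of no proof of the estimation theorem other than the one in [9].

The model of [9] is
$$
u_t=\sum_{j\ge0}\psi_jw_{t-j}=\sum_{i\ge1}a_iu_{t-i}+w_t,\qquad \psi_j=O(j^{d-1}),\quad a_i=O(i^{-1-d}), \tag{1.1}
$$
where $\psi_0=1$, $0<d<1/2$, and the $w_t$ are martingale differences with variance $\sigma^2>0$. It is assumed throughout. For sequences, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual norms, and for matrices $\|\cdot\|_2$ is the spectral norm. Constants $C$ may depend on the process, but not on $n$ or on any running index.

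Since $\gamma_h=\sigma^2\sum_j\psi_j\psi_{j+|h|}$, we have $|\gamma_h|\le C(1+|h|)^{2d-1}$. The spectral density $f$ satisfies $2\pi f(\omega)|1-\sum_j a_je^{\mathrm ij\omega}|^2=\sigma^2$ a.e., so $2\pi f\ge\lambda:=\sigma^2(1+\sum_j|a_j|)^{-2}$ a.e. This lower bound and the row sums of $\Omega_k$ give
$$
\lambda I\preceq\Omega_k\preceq Ck^{2d}I,\qquad k\ge1. \tag{1.2}
$$

Let $\sum_{i=1}^ka_{k,i}u_{t-i}$ be the best linear predictor of $u_t$ from $k$ lags. Write $\sigma_k^2$ for its mean squared error, with $\sigma_0^2=\gamma_0$. We work with the prediction error filters
$$
b=(1,-a_1,-a_2,\dots),\qquad b_k=(1,-a_{k,1},\dots,-a_{k,k},0,\dots),
$$
whose entries $b(j)$ and $b_k(j)$ are indexed by $j\ge0$. When convenient, $b_k$ is viewed as a column vector in $\mathbb R^{k+1}$.

Given sequences $c_0,\dots,c_{n-1}$, let $L[c_m]$ be the $n\times n$ lower triangular matrix whose row $m$, for $m=0,\dots,n-1$, is
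$$
(c_m(m),\dots,c_m(1),c_m(0),0,\dots,0).
$$
Successive prediction errors are uncorrelated, which yields the modified Cholesky decomposition
$$
\Omega_n^{-1}=T'D^{-1}T,\qquad T=L[b_m],\quad D=\operatorname{diag}(\sigma_m^2)_{0\le m<n}. \tag{1.3}
$$

To estimate the factors, put
$$
S_k=\Big(\frac1{n-k}\sum_{t=k+1}^nu_{t-i}u_{t-j}\Big)_{0\le i,j\le k}.
$$
For $k\ge1$, let $\hat b_k$ minimize $c'S_kc$ subject to $c(0)=1$, and let $\hat\sigma_k^2$ be the minimum. These are the least squares AR($k$) filter and its residual variance. Let $\hat b_0=b_0$ and $\hat\sigma_0^2=(n-1)^{-1}\sum_{t=1}^n(u_t-\bar u)^2$, where $\bar u$ is the sample mean. With banding parameter $K=K_n$, the estimate of [9] is
$$
\hat\Omega_n^{-1}(K)=\hat T'\hat D^{-1}\hat T,\qquad \hat T=L[\hat b_{m\wedge K}],\quad \hat D=\operatorname{diag}(\hat\sigma^2_{m\wedge K})_{0\le m<n}. \tag{1.4}
$$
The proofs below show that it is well defined with probability tending to one.

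The main theorem of [9], their Theorem 3.1, concerns innovations with constant conditional variance and bounded conditional moments of order $4q$, $q\ge1$. It also assumes conditions (2.1) and (2.2) below, that $K\to\infty$, and that for some $\theta>1/q$,
$$
\eta_n:=\frac{\log n\log K}{K^d}+\frac{K^{1+\theta}\log K}{n^{1-2d}}+\frac{K^{2+\theta}\log K}{n}\to0. \tag{1.5}
$$
Its remaining hypotheses, a lower bound on $f$ and a second growth restriction on $K$, will not be needed separately. Its conclusion is
$$
\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|_2=O_p(\eta_n^{1/2}),\qquad\|\hat\Omega_n^{-1}(K)\|_2=O_p(1). \tag{1.6}
$$

We prove (1.6) with $\eta_n^{1/2}$ replaced by the smaller rate $K^{-d}+K\rho_n$, where
$$
\rho_n:=\Big(\frac1n\sum_{h=1}^nh^{4d-2}\Big)^{1/2}\asymp
\begin{cases}n^{-1/2},&d<1/4,\\ (\log n/n)^{1/2},&d=1/4,\\ n^{2d-1},&d>1/4.\end{cases}
$$
This is the familiar rate for sample autocovariances; see Hosking [8] and Horváth and Kokoszka [7]. Note that $\rho_n\ge\max(n^{-1/2},n^{2d-1})$.

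The proof in [9] passes through six lemmas, four propositions and a separate bias theorem. It also uses moment inequalities of Findley and Wei [5] and Ing and Wei [10, 11]. Two observations replace most of that work.

* Apart from a Toeplitz piece, $\hat T-T$ is small in Frobenius norm. Hence no column sums of the non-Toeplitz factors have to be estimated. The fitted models of orders below $K$ enter through a sum of squares, so no higher moments are needed to control a maximum.
* The filters $b_k$ are bounded in $\ell^1$. Hence one variance bound for the entries of $S_k$ controls both the fitted coefficients and the residual variances. The autocovariances of the finite prediction errors play no role.

Section 2 carries out the splitting, and Section 3 completes the proof. Section 4, which is not needed for (1.6), treats regression residuals and removes (2.1) and (2.2).

## 2. Bias analysis of the Cholesky factors

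The two conditions imposed in [9] are that, for some $0<\delta<1$ and all $m\ge1$,
$$
|a_{m,i}|\le C|a_i|\Big(\frac m{m+1-i}\Big)^d,\qquad1\le i\le m, \tag{2.1}
$$
$$
|a_{m,i}-a_i|\le C|a_i|\,\frac im,\qquad1\le i\le\delta m. \tag{2.2}
$$
Apply (2.2) for $i\le\delta m$, and apply (2.1) with $|a_i|\le Cm^{-1-d}$ for $i>\delta m$. This gives
$$
|a_{m,i}-a_i|\le\frac Cm\big\{i^{-d}+(m+1-i)^{-d}\big\},\qquad1\le i\le m, \tag{2.3}
$$
which is the only consequence of the two conditions that we use. Summing (2.3) and its square over $i\le m$, and adding the tail $i>m$ from (1.1), we get
$$
\|b_m-b\|_1\le Cm^{-d},\qquad\|b_m-b\|_2^2\le Cm^{-1-2d}. \tag{2.4}
$$
In particular, $\sup_m\|b_m\|_1<\infty$. The first bound is a form of Baxter's inequality [1, 12]. The point of the second is that it is summable in $m$.

**Proposition 2.1.** *Assume (2.3), and put $\Delta_k=\hat b_k-b_k$. For $1\le K<n$,*
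$$
\|\hat T-T\|_2\le CK^{-d}+\|\Delta_K\|_1+\Big(\sum_{k=1}^{K-1}\|\Delta_k\|_2^2\Big)^{1/2}, \tag{2.5}
$$
$$
\|\hat D-D\|_2\le CK^{-2d}+\max_{0\le k\le K}|\hat\sigma_k^2-\sigma_k^2|. \tag{2.6}
$$

*Proof.* Write $\hat T-T=L[c_m]+L[z_m]$, where
$$
(c_m,z_m)=\begin{cases}(0,\ \Delta_m),&m<K,\\ (\hat b_K-b,\ b-b_m),&m\ge K.\end{cases}
$$
The matrix $L[c_m]$ is a Toeplitz matrix with its first $K$ rows set to zero. Since shift matrices have norm at most one,
$$
\|L[c_m]\|_2\le\|\hat b_K-b\|_1\le\|\Delta_K\|_1+CK^{-d}.
$$
For the other matrix, the Frobenius norm and (2.4) give
$$
\|L[z_m]\|_2^2\le\sum_{m<K}\|\Delta_m\|_2^2+\sum_{m\ge K}\|b-b_m\|_2^2\le\sum_{m<K}\|\Delta_m\|_2^2+CK^{-2d}.
$$
As $\Delta_0=0$, this proves (2.5).

The $\sigma_m^2$ are nonincreasing, and they are at least $\sigma^2$ because $w_t$ is orthogonal to the past. Comparison with the predictor $\sum_{i\le K}a_iu_{t-i}$ shows that
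$$
\sigma_K^2-\sigma^2\le E\Big(\sum_{i>K}a_iu_{t-i}\Big)^2\le\gamma_0\Big(\sum_{i>K}|a_i|\Big)^2\le CK^{-2d}. \tag{2.7}
$$
Thus $|\sigma_K^2-\sigma_m^2|\le CK^{-2d}$ for $m\ge K$, and (2.6) follows. ∎

## 3. Main results

Let $\mathcal F_t=\sigma(w_s:s\le t)$. We require of the innovations that
$$
E(w_t\mid\mathcal F_{t-1})=0,\qquad E(w_t^2\mid\mathcal F_{t-1})=\sigma^2,\qquad\sup_tEw_t^4<\infty. \tag{M}
$$
Conditions (M1)–(M3) of [9] imply (M) for every $q\ge1$. The first inequality below is the elementary second moment case of the bound of Findley and Wei [5]. We include its proof.

**Lemma 3.1.** *Assume (M), and let $\mathbf u=(u_1,\dots,u_n)'$. For every nonrandom $n\times n$ matrix $B$,*
$$
\operatorname{var}(\mathbf u'B\mathbf u)\le C\operatorname{tr}(B\Omega_nB'\Omega_n). \tag{3.1}
$$
*Moreover, for $0\le i,j\le k\le n/2$,*
$$
E\{S_k(i,j)-\gamma_{i-j}\}^2\le C\rho_n^2,\qquad E\bar u^2\le C\rho_n. \tag{3.2}
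$$

*Proof.* By truncating the moving average and applying Fatou's lemma, it suffices to prove (3.1) when $\mathbf u=\Psi\mathbf w$ for a finite vector $\mathbf w$ of innovations, with $\Omega_n=\sigma^2\Psi\Psi'$ and $C$ independent of $\Psi$. With $G=\Psi'B\Psi$,
$$
\mathbf u'B\mathbf u-E\,\mathbf u'B\mathbf u=\sum_rG_{rr}(w_r^2-\sigma^2)+\sum_{s<r}(G_{rs}+G_{sr})w_rw_s .
$$
By (M), each of the families $\{w_r^2-\sigma^2\}$ and $\{w_rw_s:s<r\}$ is orthogonal and bounded in $L^2$. The variance is therefore at most $C\sum_{r,s}G_{rs}^2=C\sigma^{-4}\operatorname{tr}(B\Omega_nB'\Omega_n)$.

Now let $B$ have ones at the positions $(t-i,t-j)$, $k<t\le n$, and zeros elsewhere. Then $S_k(i,j)=\mathbf u'B\mathbf u/(n-k)$ has mean $\gamma_{i-j}$, and
$$
\operatorname{tr}(B\Omega_nB'\Omega_n)=\sum_{k<s,t\le n}\gamma_{t-s}^2\le Cn^2\rho_n^2.
$$
This gives the first half of (3.2). For the second, (1.2) gives $E\bar u^2\le\|\Omega_n\|_2/n\le Cn^{2d-1}\le C\rho_n$. ∎

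The next proposition bounds the random terms in Proposition 2.1. Its proof is the classical perturbation of the normal equations, as in Berk [2].

**Proposition 3.1.** *Assume (2.3), (3.2) and $K\rho_n\to0$. Then*
$$
\|\Delta_K\|_1+\Big(\sum_{k=1}^{K-1}\|\Delta_k\|_2^2\Big)^{1/2}+\max_{0\le k\le K}|\hat\sigma_k^2-\sigma_k^2|=O_p(K\rho_n).
$$

*Proof.* For large $n$ we have $K\le n/2$. Summing (3.2) over the entries gives $E\|S_K-\Omega_{K+1}\|_2^2\le CK^2\rho_n^2\to0$. By (1.2), the event $S_K\succeq(\lambda/2)I$ thus has probability tending to one, and we work on this event.

Deleting the terms with $t\le K$ from $S_k$ removes a positive semidefinite matrix. What remains is $(n-K)/(n-k)\ge1/2$ times a principal submatrix of $S_K$. Hence $S_k\succeq(\lambda/4)I$ for all $k\le K$.

Let $1\le k\le K$, $e=(1,0,\dots,0)'$ and $r_k=(S_k-\Omega_{k+1})b_k$. The normal equations are $S_k\hat b_k=\hat\sigma_k^2e$ and $\Omega_{k+1}b_k=\sigma_k^2e$. Since $e'\hat b_k=e'b_k=1$, they imply
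$$
\Delta_k'S_k\Delta_k=-\Delta_k'r_k,\qquad\hat\sigma_k^2-\sigma_k^2=(b_k+\Delta_k)'r_k.
$$
Consequently,
$$
\|\Delta_k\|_2\le\frac4\lambda\|r_k\|_2,\qquad|\hat\sigma_k^2-\sigma_k^2|\le C(1+\|r_k\|_2)\|r_k\|_2. \tag{3.3}
$$

By (3.2) and Minkowski's inequality, each coordinate of $r_k$ has $L^2$ norm at most $C\rho_n\|b_k\|_1\le C\rho_n$. Therefore
$$
R^2:=K\|r_K\|_2^2+\sum_{k=1}^{K-1}\|r_k\|_2^2
$$
satisfies $ER^2\le CK^2\rho_n^2$. By (3.3) and $\|\Delta_K\|_1\le K^{1/2}\|\Delta_K\|_2$, the quantity in the proposition, with $k=0$ omitted, is at most $C(1+R)R=O_p(K\rho_n)$. Finally, (3.2) gives $\hat\sigma_0^2=\frac n{n-1}(S_0-\bar u^2)=\gamma_0+O_p(\rho_n)$. ∎

**Theorem 3.1.** *Assume (1.1), (M) and (2.3). If $K\to\infty$ and $K\rho_n\to0$, then*
$$
\|\hat\Omega_n^{-1}(K)-\Omega_n^{-1}\|_2=O_p(K^{-d}+K\rho_n)=o_p(1),\qquad\|\hat\Omega_n^{-1}(K)\|_2=O_p(1). \tag{3.4}
$$

*Proof.* We have $\sigma^2I\preceq D\preceq\gamma_0I$. By (1.2) and (1.3), it follows that $T'T\preceq\gamma_0\Omega_n^{-1}\preceq(\gamma_0/\lambda)I$. So $T$, $D^{-1}$ and $\Omega_n^{-1}$ are bounded in norm.

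By Lemma 3.1 and Propositions 2.1 and 3.1,
$$
\|\hat T-T\|_2+\|\hat D-D\|_2=O_p(K^{-d}+K\rho_n)=o_p(1).
$$
In particular, $\|\hat T\|_2$ and $\|\hat D^{-1}\|_2$ are $O_p(1)$. Both assertions now follow from
$$
\hat\Omega_n^{-1}(K)-\Omega_n^{-1}=(\hat T-T)'\hat D^{-1}\hat T+T'\hat D^{-1}(D-\hat D)D^{-1}\hat T+T'D^{-1}(\hat T-T).\qquad∎
$$

**Corollary 3.1** (Theorem 3.1 of [9])**.** *Assume (1.1), (M), (2.1) and (2.2). If $K\to\infty$ and (1.5) holds for some $\theta\ge0$, then (1.6) holds.*

*Proof.* Condition (2.3) holds, and $K^{-2d}=O(\eta_n)$. It remains to show that $K^2\rho_n^2=O(\eta_n)$, which also gives $K\rho_n\to0$.

* If $d<1/4$, then $K^2\rho_n^2\le CK^2/n$.
* If $d>1/4$, then $K^2\rho_n^2\le C(K/n^{1-2d})^2=O(\eta_n^2)$.
* If $d=1/4$, then $K^2\rho_n^2\le CK^2\log n/n$. This is at most $CK^2\log K/n$ when $K\ge n^{1/4}$, and at most $CK/n^{1/2}$ otherwise. ∎

**Remark 3.1.** The choice $K\asymp\rho_n^{-1/(1+d)}$ in (3.4) gives the rate $n^{-d/(2+2d)}$ for $d<1/4$, and $n^{-d(1-2d)/(1+d)}$ for $d>1/4$. The best exponent available from (1.6) is the smaller of $d/(4+2d+2\theta)$ and $d(1-2d)/(2+2d+2\theta)$; see Section 5.2 of [9]. We do not claim that (3.4) is optimal.

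## 4. Some extensions

### 4.1. Estimates based on regression residuals

Suppose that we observe $\mathbf y=X\beta+\mathbf u$, where $X$ is a nonrandom $n\times p$ matrix of any rank and $p$ is fixed. Let $M$ be the orthogonal projection onto the column space of $X$. Define $\tilde\Omega_n^{-1}(K)$ by (1.4), with the residuals $\tilde{\mathbf u}=(I-M)\mathbf y=(I-M)\mathbf u$ in place of $\mathbf u$. By the comparison of rates in Corollary 3.1, the next result contains Theorem 4.1 of [9].

**Theorem 4.1.** *Under the assumptions of Theorem 3.1, (3.4) also holds for $\tilde\Omega_n^{-1}(K)$.*

*Proof.* The proof of Theorem 3.1 uses the distribution of the data only through (3.2), so it suffices to verify (3.2) for the residuals. Constants may now depend on $p$.

The zero-one matrix $B$ in the proof of Lemma 3.1 has norm one. We have $\tilde{\mathbf u}'B\tilde{\mathbf u}=\mathbf u'B\mathbf u-\mathbf u'H\mathbf u$, where
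$$
H=MB+(I-M)BM.
$$
By (1.2), $\Omega_n^{1/2}H\Omega_n^{1/2}$ has norm at most $Cn^{2d}$, and its rank is at most $2p$. Its trace and its Frobenius norm are therefore $O(n^{2d})$. The trace is the mean of $\mathbf u'H\mathbf u$, and by (3.1) the Frobenius norm bounds the standard deviation up to a constant. Thus $E(\mathbf u'H\mathbf u)^2\le Cn^{4d}\le Cn^2\rho_n^2$, which gives the first half of (3.2).

The mean of the residuals is $v'\mathbf u$ for a nonrandom $v$ with $\|v\|_2^2\le1/n$. Its second moment is therefore at most $\|\Omega_n\|_2/n\le C\rho_n$. ∎

### 4.2. Removing the conditions on the finite predictor coefficients

Section 2 of [9] derives (2.3), and from it (2.1) and (2.2), when $\psi_j$ and $a_j$ obey exact regular variation asymptotics. That derivation relies on the series expansion of Inoue and Kasahara [12]. We show that the upper bounds in (1.1) suffice.

The proof starts from a Wiener–Hopf splitting of the kind introduced by Baxter [1]. In [12], equations of this kind are solved by an infinite series. Here we bound their solution directly, by applying the Cauchy–Schwarz inequality to the excess prediction error.

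**Theorem 4.2.** *Model (1.1) implies (2.3). Hence Theorems 3.1 and 4.1 hold under (1.1), (M), $K\to\infty$ and $K\rho_n\to0$ alone.*

*Proof.* Splitting the sum at $s=j$ shows that, for $0<\nu<1$ and $\mu+\nu>1$,
$$
\sum_{s\ge0}(j+s)^{-\mu}(s+1)^{-\nu}\le Cj^{1-\mu-\nu},\qquad j\ge1. \tag{4.1}
$$
Fix $m\ge1$ and put $\varepsilon=u_0-\sum_{i=1}^ma_{m,i}u_{-i}$. The variable $\varepsilon-w_0$ lies in the closed span of $\{w_s:s<0\}$. By the first inequality in (2.7) and by (4.1),
$$
E(\varepsilon-w_0)^2=\sigma_m^2-\sigma^2\le2\sum_{i>m}|a_i|\sum_{s\ge0}|a_{i+s}\gamma_s|\le C\sum_{i>m}i^{-2}\le\frac Cm. \tag{4.2}
$$

*The splitting.* Extend one-sided sequences by zero to $\mathbb Z$. Write $\check c(j)=c(-j)$, and let $e$ be the unit sequence at $0$. From (1.1),
$$
b*\psi=e,\qquad b*\gamma=\sigma^2\check\psi,\qquad\check b*\gamma=\sigma^2\psi.
$$
Define $g(j)=\sigma^{-2}E(\varepsilon u_{-j})$, so that $g=\sigma^{-2}b_m*\gamma$. As $b$ and $b_m$ are summable and $\gamma$ is bounded, convolutions may be rearranged to give
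$$
\check b*g=b_m*\psi,\qquad b*g=b_m*\check\psi,\qquad b*\check b*g=b_m. \tag{4.3}
$$
The first of these sequences agrees with $e$ on $j\le0$, and the second vanishes on $j>m$.

By the normal equations, $g(j)=0$ for $1\le j\le m$. Hence $g=g_-+g_+$, with $g_-$ supported on $j\le0$ and $g_+$ on $j>m$. Set
$$
x=\check b*g_--e,\qquad y=b*g_+,
$$
which are again supported on $j\le0$ and $j>m$, respectively. Then (4.3) yields
$$
x(j)=-\sum_{s\ge0}b(m+1-j+s)\,g(m+1+s),\qquad j\le0, \tag{4.4}
$$
$$
y(j)=-\sum_{s\ge0}b(j+s)\,g(-s),\qquad j>m, \tag{4.5}
$$
$$
b_m-b=b*x+\check b*y. \tag{4.6}
$$

*Bounds for $x$ and $y$.* For $s\ge0$,
$$
g(-s)=\psi_s+\sigma^{-2}E\Big\{(\varepsilon-w_0)\sum_{l>s}\psi_lw_{s-l}\Big\}.
$$
The Cauchy–Schwarz inequality and (4.2) give
$$
|g(-s)|\le C(s+1)^{d-1}+Cm^{-1/2}(s+1)^{d-1/2}.
$$
Inserting this in (4.5) and using (4.1), we obtain
$$
|y(j)|\le Cj^{-1}+C(mj)^{-1/2}\le C(mj)^{-1/2},\qquad j>m.
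$$
Next, $g_+=\psi*y$, where all sums are finite because the sequences are one-sided. Splitting the following sum at $l=s/2$, we find
$$
|g(m+1+s)|\le Cm^{-1/2}\sum_{l=0}^s(s-l+1)^{d-1}(l+1)^{-1/2}\le Cm^{-1/2}(s+1)^{d-1/2}.
$$
By (4.4) and (4.1), $|x(j)|\le Cm^{-1/2}(m+1-j)^{-1/2}$ for $j\le0$.

Thus every entry of $x$ and $y$ is at most $C/m$ in absolute value. For $1\le i\le m$, (4.6) now gives
$$
|a_{m,i}-a_i|\le\frac Cm\Big(\sum_{l\ge i}|a_l|+\sum_{l\ge m+1-i}|a_l|\Big)\le\frac Cm\big\{i^{-d}+(m+1-i)^{-d}\big\}.\qquad∎
$$

## References

[1] Baxter, G. (1962). An asymptotic result for the finite predictor. *Math. Scand.* **10** 137–144.

[2] Berk, K.N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* **2** 489–502.

[3] Bickel, P.J. and Levina, E. (2008). Regularized estimation of large covariance matrices. *Ann. Statist.* **36** 199–227.

[4] Cheng, T.-C.F., Ing, C.-K. and Yu, S.-H. (2015). Toward optimal model averaging in regression models with time series errors. *J. Econometrics* **189** 321–334. arXiv:1503.06401.

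[5] Findley, D.F. and Wei, C.-Z. (1993). Moment bounds for deriving time series CLT's and model selection procedures. *Statist. Sinica* **3** 453–480.

[6] Godet, F. (2007). Prediction of long memory processes on same-realisation. arXiv:0712.1922.

[7] Horváth, L. and Kokoszka, P. (2008). Sample autocovariances of long-memory time series. arXiv:0805.2029.

[8] Hosking, J.R.M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *J. Econometrics* **73** 261–284.

[9] Ing, C.-K., Chiou, H.-T. and Guo, M. (2016). Estimation of inverse autocovariance matrices for long memory processes. *Bernoulli* **22** 1301–1330. arXiv:1603.05416.

[10] Ing, C.-K. and Wei, C.-Z. (2003). On same-realization prediction in an infinite-order autoregressive process. *J. Multivariate Anal.* **85** 130–155.

[11] Ing, C.-K. and Wei, C.-Z. (2006). A maximal moment inequality for long range dependent time series with applications to estimation and model selection. *Statist. Sinica* **16** 721–740.

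[12] Inoue, A. and Kasahara, Y. (2006). Explicit representation of finite predictor coefficients and its applications. *Ann. Statist.* **34** 973–993. arXiv:math/0405051.

[13] Inoue, A. and Yang, J. (2023). Local approximations of inverse block Toeplitz matrices and Baxter-type theorems for long-memory processes. arXiv:2304.00470.

[14] Poskitt, D.S. (2007). Autoregressive approximation in nonstandard situations: the fractionally integrated and non-invertible cases. *Ann. Inst. Statist. Math.* **59** 697–725.

[15] Wu, W.B. and Pourahmadi, M. (2009). Banding sample autocovariance matrices of stationary processes. *Statist. Sinica* **19** 1755–1768.
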